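# Comparing Equivariant Little Disk Operads is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a finite group $G$ for which no algorithm can decide, given $G$-representations $V$ and $W$, whether the little $V$-disk operad maps to the little $W$-disk operad in the homotopy category of $G$-operads. The Blumberg–Hill classification of maps between $\mathbb N_\infty$-operads therefore has no effective extension to finite dimensional representations. For the same group, it is undecidable whether there is an isovariant map or an equivariant embedding $V\to W$. Using the recently announced Diophantine definition of $\mathbb Z$ in $\mathbb Q$, we also obtain a finite solvable group for which the existence of equivariant maps between representation spheres is undecidable.

**Contents.** 1 Introduction · 2 Conventions · 3 Operad Maps from Embeddings · 4 Non-Vanishing Problems · 5 Storing an Integer in a Representation · 6 Undecidability of the Comparison Problem · A Lens Space Lemmas

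## 1 Introduction

This paper is about the comparison problem for the equivariant little disk operads $\mathcal D_V$ of a finite group $G$. Write $\mathcal D_V\preceq\mathcal D_W$ if there is a morphism $\mathcal D_V\to\mathcal D_W$ in the homotopy category of $G$-operads. Such a morphism gives every $\mathcal D_W$-algebra a natural $\mathcal D_V$-algebra structure, up to equivalence. The problem is to say for which $V$ and $W$ one exists.

For the trivial group the answer is $\dim V\le\dim W$, by the Borsuk–Ulam theorem. When $V$ and $W$ are universes, Blumberg–Hill [BH15] show that the answer is an inclusion of indexing systems, which can be checked on the character table.

The finite dimensional operads are the ones that govern $V$-fold loop spaces [GM17]. Szczesny's additivity theorem $\mathcal D_V\otimes\mathcal D_W\simeq\mathcal D_{V\oplus W}$ [Szc24] describes how they are assembled from the finitely many operads of irreducible representations. It is natural to hope for an equally finite description of the order $\preceq$, say by inequalities and congruences between multiplicities.

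There are older versions of the question in transformation groups. One asks for an *isovariant* map $V\to W$, meaning an equivariant map that preserves isotropy groups. Wasserman [Was91] found necessary dimension inequalities, and Nagasaki [Nag06] showed that they suffice for abelian $p$-groups. Another version, the Borsuk–Ulam problem, asks for an equivariant map of unit spheres $S(V)\to S(W)$; see [BMS17].

Our main result is that no effective description exists, even for one fixed group. A representation is given to an algorithm by its list of multiplicities.

**1.1 Theorem.** *There is a finite group $G$ for which no algorithm decides any of the following questions about finite dimensional $G$-representations $V$ and $W$.*

1. *Is $\mathcal D_V\preceq\mathcal D_W$?*
2. *Is $\mathcal D_V\preceq\mathcal D_{W\oplus\mathbb R^\infty}$?*
3. *Is there an isovariant map $V\to W$?*
4. *Is there an equivariant topological embedding $V\to W$?*

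The only input from logic is the theorem of Davis, Putnam, Robinson and Matiyasevich that recursively enumerable sets are Diophantine [Mat93]. For the Borsuk–Ulam problem we need its rational analogue. Following the announced solution of Hilbert's tenth problem over $\mathbb Q$ [OAI26], a preprint of Bhargava–Burungale [BB26, Theorem A] shows that $\mathbb Z$ is Diophantine over $\mathbb Q$. Since this is very recent, we record it as a hypothesis. It is not used for Theorem 1.1.

**1.2 Theorem.** *Suppose that $\mathbb Z$ is Diophantine over $\mathbb Q$. Then there is a finite solvable group $G$ for which no algorithm decides, given $V$ and $W$, whether there is a $G$-map $S(V)\to S(W)$.*

The closest earlier result is due to Čadek, Krčál, Matoušek, Vokřínek and Wagner [ČKM+14]. They show that one cannot decide whether a map to $S^2$ extends from a subcomplex to a given finite complex. In their proof the unknowns are degrees, and cells attached along Whitehead products impose quadratic equations. We borrow this device, but two obstacles remain.

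The first is that a representation is not an arbitrary complex, and a map of operads comes with no boundary condition. We place a complex inside the fixed points of a representation of a wreath product of $A_5$. We then arrange that an operad map has no obstruction anywhere else.

The second is that a fixed group can hold only a bounded amount of combinatorics in this way. So the complex must encode a single universal system of equations, and the parameter of that system must be read off from the *dimensions* of $V$ and $W$. We do this with the image of the $J$-homomorphism. The same class $\alpha_k\in\pi^s_{4k-1}$ appears as an attaching map in a stunted lens space and as the root invariant of $3^k$. Matching the two appearances forces one of our unknowns to be divisible by exactly $3^k$.

### Outline of the Paper

Section 2 fixes notation. In Section 3 we show that equivariant embeddings induce operad maps. Section 4 converts a class of equivariant extension problems into comparison problems. Section 5 builds the complexes that read off the parameter $k$, and Section 6 proves the two theorems. The stable homotopy calculations for Section 5 are in Appendix A.

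## 2 Conventions

Groups are finite. Representations are real, orthogonal and finite dimensional, apart from the trivial summand $\mathbb R^\infty$. We write $S^V$ for the one point compactification of $V$, and $S^{V+m}$ for $S^{V\oplus\mathbb R^m}$. The $3$-adic valuation is $v_3$. Spaces are compactly generated.

We index a $G$-operad $P$ on finite sets. A point of $\mathcal D_V(A)$ is an $A$-tuple of self-maps $v\mapsto z+rv$, $r>0$, of the open unit disk, with disjoint images. Taking centers gives a $G\times\Sigma_n$-homotopy equivalence from $\mathcal D_V(n)$ to the configuration space $\operatorname{Conf}_n$ of the open unit disk [GM17]. An inclusion of representations induces a map of operads.

If $L\le G$ acts on a finite set $A$, then it acts diagonally on $P(A)$. A map of $G$-operads is a *weak equivalence* if it is one on every space $P(A)^L$. The equivalences that we construct are levelwise $G\times\Sigma_n$-homotopy equivalences, so our results also hold for the stronger notion used in [BH15].

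**2.1 Lemma.** *If $\mathcal D_V\preceq\mathcal D_W$, then there are operad maps $\mathcal D_V\xleftarrow{\sim}P\to\mathcal D_W$.*

*Proof.* Replace a segment $P\to Q\xleftarrow{\sim}Q'$ of a zigzag by $P\leftarrow P\times_QQ^{[0,1]}\times_QQ'\to Q'$. The new backward arrow is a weak equivalence, since fixed points commute with this homotopy pullback. Repeat and compose. ∎

## 3 Operad Maps from Embeddings

Without a group action, the following can be deduced from the work of Boavida de Brito–Weiss on configuration categories [BW18]. We give a direct construction.

**3.1 Theorem.** *If $V\ne0$ and $F:V\to W$ is a continuous equivariant injection, then $\mathcal D_V\preceq\mathcal D_W$.*

*Proof.* Set $\omega(x,r)=\max\{|Fy-Fx| : |y-x|\le r\}$. This function is continuous, $G$-invariant, non-decreasing in $r$, and zero for $r=0$. The space
$$\Omega=\{(x,r,s) : x\in V,\ r>0,\ s>\omega(x,r)\}$$
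is $G$-contractible.

For a $G$-operad $O$, define $O^\Omega(n)=\operatorname{Map}(\Omega,O(n)\times\Omega^n)$. This is an operad with unit $c\mapsto(1,c)$ and the following composition. If $\phi(c)=(o,c_1,\dots,c_n)$ and $\psi^i(c_i)=(o^i,(c^i_j)_j)$, then
$$(\phi\circ(\psi^i)_i)(c)=\big(o\circ(o^i)_i,\ (c^i_j)_{i,j}\big).$$
Sending $o$ to $c\mapsto(o,c,\dots,c)$ defines an operad map $O\to O^\Omega$. It is a levelwise equivariant homotopy equivalence.

Let $\mathcal E\subseteq\Omega\times\Omega^n$ consist of the tuples $((x,r,s),(x_i,r_i,s_i)_i)$ such that

1. the open balls $B(x_i,r_i)$ are disjoint and lie in $B(x,r)$, and
2. the open balls $B(Fx_i,s_i)$ are disjoint and lie in $B(Fx,s)$.

Let $P(n)$ be the space of sections of $\mathcal E\to\Omega$. These spaces form an operad under composition of maps $\Omega\to\Omega^n$. Rescaling $B(x,r)$, or $B(Fx,s)$, to the unit disk gives operad maps
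$$\mathcal D_V\xrightarrow{\sim}\mathcal D_V^\Omega\longleftarrow P\longrightarrow\mathcal D_W^\Omega\xleftarrow{\sim}\mathcal D_W .$$
We must show that $P\to\mathcal D_V^\Omega$ is an equivalence. It is enough to show that the map $\mathcal E\to\Omega\times\operatorname{Conf}_n$, which records $(x,r,s)$ and the points $(x_i-x)/r$, is an equivariant fiber homotopy equivalence.

Given $(x,r,s)$ and distinct points $x_i\in B(x,r)$, let $s^0$ be half the least of the numbers $|Fx_i-Fx_j|$ for $i\neq j$ and $s-|Fx_i-Fx|$. It is positive, because $F$ is injective and $s>\omega(x,r)$. Let $\delta_i>0$ be the unique solution of $\omega(x_i,\delta_i)+\delta_i=s^0$. Let $r^0$ be the least of the numbers $\delta_i$, $\frac12|x_i-x_j|$ for $i\ne j$, and $r-|x_i-x|$. Then $(r_i,s_i)=(r^0,s^0)$ defines a continuous equivariant section.

We contract each fiber onto this section in three linear steps. First shrink each $r_i$ to $\min(r_i,r^0)$. Next move each $s_i$ to $s^0$, which is allowed because the conditions on $(s_i)_i$ are convex. Finally increase each $r_i$ to $r^0$. ∎

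## 4 Non-Vanishing Problems

### The Reduction

**4.1 Definition.** A *pattern* consists of a group $\Gamma$, a non-empty finite $\Gamma$-set $I$, a finite set $C$, and a $\Gamma$-invariant simplicial complex $Y_c$ on $I$ for each $c\in C$. The empty set counts as a simplex.

*Coefficients* for the pattern are $\Gamma$-representations
$$E=\bigoplus_{i\in I}E_i,\qquad R=\bigoplus_{J\subseteq C}R_J,$$
where $E_i\neq0$, $\gamma E_i=E_{\gamma i}$, and each $R_J$ is invariant. We write $E_\sigma=\bigoplus_{i\in\sigma}E_i$ and $\operatorname{supp}x=\{i: x_i\ne0\}$.

A *solution* is a $\Gamma$-map $f=(f_J):S(E)\to R$ with the following property. Whenever $\operatorname{supp}x\in Y_c$, we have $f_J(x)\ne0$ for some $J\ni c$.

To a pattern we associate the group
$$G=K\rtimes\Gamma,\qquad K=\prod_{l\in I\sqcup C}K_l,\qquad K_l=A_5,$$
where $\Gamma$ permutes the factors indexed by $I$. This group does not depend on the coefficients.

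Let $\rho$ be the four dimensional summand of the permutation representation $\mathbb R^5$ of $A_5$. Let $e\in\rho$ be a unit vector fixed by $A_4$. For $J\subseteq I\sqcup C$, let $\rho_J$ be the tensor product of the representations $\rho$ of the factors $K_l$, $l\in J$, and let $e_J=e\otimes\dots\otimes e\in\rho_J$.

The $\rho_J$ are distinct absolutely irreducible representations of $K$. For $g\in K$, the vector $ge_J$ is proportional to $e_J$ only when $g_l\in A_4$ for all $l\in J$.

Put $L_\emptyset=K$. For non-empty $\sigma\subseteq I$, put $L_\sigma=\{g\in K : g_l\in A_4\text{ for all }l\in\sigma\sqcup C\}$. For such $\sigma$ we have
$$\mathbb R[K/L_\sigma]\cong\bigoplus_{J\subseteq\sigma\sqcup C}\rho_J,\qquad gL_\sigma\mapsto(ge_J)_J. \tag{4.2}$$

Call an irreducible representation of $K$ *forbidden* if it is some $\rho_J$ with $J\cap I\in Y_c$ for some $c\in J\cap C$. This class is stable under $\Gamma$, and it does not contain the trivial representation. Define $G$-representations
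$$V=\bigoplus_{i\in I}E_i\otimes\rho_{\{i\}\sqcup C},\qquad W_0=\bigoplus_{J\subseteq C}R_J\otimes\rho_J,\qquad W=W_0\oplus U.$$
Here $U$ is the sum of the non-forbidden $K$-isotypic components of $\bigoplus_{0\le m<2|G|}V^{\otimes m}$.

We regard $E$ as a subspace of $V$ through $x\mapsto\sum x_i\otimes e_{\{i\}\sqcup C}$. Then $V^{L_\sigma}=E_\sigma$, and the stabilizer in $K$ of $x\in E$ is $L_{\operatorname{supp}x}$. Moreover, a $K$-orbit meets $E$ at most once.

**4.3 Theorem.** *The following are equivalent.*

1. *There is a solution $f:S(E)\to R$.*
2. *There is a $G$-equivariant topological embedding $V\to W$.*
3. *There is an isovariant map $V\to W$.*
4. *$\mathcal D_V\preceq\mathcal D_W$.*
5. *$\mathcal D_V\preceq\mathcal D_{W\oplus\mathbb R^\infty}$.*

The implications (2)⇒(3) and (4)⇒(5) are clear, and (2)⇒(4) is Theorem 3.1. For the others, write $W'=W\oplus\mathbb R^\infty$. Let $\pi=(\pi_J):W'\to R$ be the $\Gamma$-map that projects to $W_0$ and contracts with the vectors $e_J$.

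**4.4 Lemma.** *Let $\emptyset\ne\sigma\in Y_c$. If $w\in W'$ is fixed by $L_\sigma$ but not by $K_c$, then $\pi_J(w)\ne0$ for some $J\ni c$.*

*Proof.* By (4.2), the irreducibles with a non-zero $L_\sigma$-fixed vector are the $\rho_J$ with $J\subseteq\sigma\sqcup C$, and the fixed vectors are the multiples of $e_J$. If $c\notin J$, then $K_c$ acts trivially on $\rho_J$. If $c\in J$, then $\rho_J$ is forbidden, so it occurs only in $W_0$. ∎

If $F:V\to W$ is isovariant, the lemma shows that $\pi F|_{S(E)}$ is a solution. This proves (3)⇒(1).

### From Solutions to Embeddings

The next lemma is our reason for using $A_5$. We write $\delta_v$ for the basis vectors of a permutation representation.

**4.5 Lemma.** *Let $v\ne v'$ be points of a finite $A_5$-set. Suppose that the representation generated by $\delta_v-\delta_{v'}$ has no constituents other than $\mathbb R$ and $\rho$. Then $v$ is fixed by a conjugate of $A_4$.*

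*Proof.* Let $H$ be the stabilizer of $v$, and assume $H\ne A_5$. We claim that the $\rho$-isotypic part of $\mathbb R[A_5/H]$ has dimension at least $\frac12|A_5/H|$.

If $v'$ lies in another orbit, then the generated representation projects onto $\mathbb R[A_5/H]$, and the dimension is $|A_5/H|-1$. Otherwise, consider the graph on the orbit with edges $\{gv,gv'\}$. The generated representation consists of the vectors that sum to zero on each connected component. It has no invariants, and each component has at least two vertices. This proves the claim.

The dimension in question is $4(o-1)$, where $o$ is the number of orbits of $H$ on five letters. The proper subgroups give the following values.

| $H$ | $1$ | $C_2$ | $C_3$ | $C_2^2$ | $C_5$ | $\Sigma_3$ | $D_{10}$ | $A_4$ |
|---|---|---|---|---|---|---|---|---|
| $4(o-1)$ | 16 | 8 | 8 | 4 | 0 | 4 | 0 | 4 |
| index | 60 | 30 | 20 | 15 | 12 | 10 | 6 | 5 |

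Only $A_4$ satisfies the claim. ∎

*Proof of (1)⇒(2).* Extend the solution $f$ radially over $E$, with $f(0)=0$. The formula $F_0(gx)=(f_J(x)\otimes ge_J)_J$, for $g\in K$ and $x\in E$, defines a continuous $G$-map from the closed subset $KE\subseteq V$ to $W_0$. Extend it to a $G$-map $F_0:V\to W_0$ by the Tietze theorem and averaging.

Let $F_1:V\to U$ be the projection of $v\mapsto(v^{\otimes m})_m$. The invariant $|v|^2$ is a linear function of $F_1(v)$, so $F=(F_0,F_1)$ is proper. It remains to show that $F$ is injective.

Suppose that $v\ne v'$ and $F_1(v)=F_1(v')$. By polynomial interpolation, the vectors $(u^{\otimes m})_m$ for $u\in Kv\cup Kv'$ are linearly independent. Hence $\delta_v-\delta_{v'}\in\mathbb R[Kv\cup Kv']$ has only forbidden components. Its trivial component vanishes, so $v'=gv$ for some $g\in K$.

Lemma 4.5 applies to each factor $K_l$. After translating the pair by an element of $K$, we may therefore assume that $v=x\in V^{L_I}=E$. Let $\sigma=\operatorname{supp}x$. Since $gx\neq x$, the set $\sigma$ is non-empty and $g_c\notin A_4$ for some $c\in\sigma\sqcup C$.

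By (4.2), $\delta_x-\delta_{gx}$ has a non-zero component in $\rho_J$ whenever $c\in J\subseteq\sigma\sqcup C$. All of these are thus forbidden. Taking $J=\{c\}$ shows that $c\in C$, and taking $J=\sigma\sqcup\{c\}$ shows that $\sigma\in Y_c$. So $f_J(x)\neq0$ for some $J\subseteq C$ containing $c$. For this $J$ we have $ge_J\ne e_J$, and so $F_0(gx)\ne F_0(x)$. ∎

### From Operad Maps to Solutions

A *faced space* is a $\Gamma$-space $B$ with subspaces $B(\sigma)$, for $\emptyset\ne\sigma\subseteq I$, that increase with $\sigma$ and satisfy $\gamma B(\sigma)=B(\gamma\sigma)$. An example is $S(E)$ with the subspaces $S(E_\sigma)$. A faced map is a $\Gamma$-map preserving these subspaces. It is a *faced equivalence* if, on each $B(\sigma)$, it is an equivariant weak equivalence for the stabilizer $\Gamma_\sigma$.

**4.6 Lemma.** *A faced map $S(E)\to B$ lifts, up to faced homotopy, through any faced equivalence $B'\to B$.*

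*Proof.* Construct the lift and the homotopy on $S(E_\sigma)$ by induction on $|\sigma|$, one orbit of subsets at a time. They are already defined on the $\Gamma_\sigma$-subcomplex $\bigcup_{\tau\subsetneq\sigma}S(E_\tau)$. They extend by the equivariant homotopy extension and lifting property of $B'(\sigma)\to B(\sigma)$. ∎

For a $G$-operad $P$ and $\sigma\subsetneq\tau\subseteq I$, set $P[\sigma,\tau]=P(L_\sigma/L_\tau)^{L_\sigma}$. Operad composition gives associative products
$$P[\sigma,\tau]\times P[\tau,\upsilon]\to P[\sigma,\upsilon],\qquad p*q=p\circ(gq)_{gL_\tau\in L_\sigma/L_\tau},$$
where $gq\in P(gL_\tau/L_\upsilon)$. Form the semi-simplicial space whose $r$-simplices are
$$\coprod_{\emptyset\ne\sigma_0\subsetneq\dots\subsetneq\sigma_r}P[\emptyset,\sigma_0]\times P[\sigma_0,\sigma_1]\times\dots\times P[\sigma_{r-1},\sigma_r].$$
The last face map forgets the last factor, and the others multiply adjacent factors. The group $\Gamma$ acts through its action on $P$ and by conjugation on cosets. Let $B_P$ be the realization, and let $B_P(\sigma)$ be the part with $\sigma_r\subseteq\sigma$.

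If $\Gamma'\le\Gamma$ stabilizes $\sigma$ and $\tau$, then $P[\sigma,\tau]^{\Gamma'}=P(L_\sigma\Gamma'/L_\tau\Gamma')^{L_\sigma\Gamma'}$. Realization commutes with fixed points, and it preserves levelwise weak equivalences [ERW19]. So a weak equivalence of operads induces a faced equivalence of the spaces $B_P$.

*Proof of (5)⇒(1).* We first construct a faced map $S(E)\to B_{\mathcal D_V}$. A point of $\mathcal D_V[\sigma,\tau]$ is determined by the little disk at the identity coset. Its center is any $z\in E_\tau$ with $|z|<1$ and $z_i\ne0$ for all $i\in\tau\setminus\sigma$. Its radius is any positive number up to a bound depending continuously on $z$.

The further condition $z\in E_{\tau\setminus\sigma}$ is preserved by $*$, so it defines a faced subspace $B'\subseteq B_{\mathcal D_V}$. On the points satisfying it, the unit vectors $z_i/|z_i|$ define an equivariant homotopy equivalence to $\prod_{i\in\tau\setminus\sigma}S(E_i)$.

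These unit vectors are unchanged by $*$. We therefore get a faced equivalence from $B'$ to the realization of the semi-simplicial space $\coprod\prod_{i\in\sigma_r}S(E_i)$. That realization is the join of the spheres $S(E_i)$, written over the barycentric subdivision of the simplex on $I$. In other words, it is $S(E)$. Lemma 4.6 now gives the required faced map.

By Lemma 2.1 there are operad maps $\mathcal D_V\xleftarrow{\sim}P\to\mathcal D_{W'}$. Using Lemma 4.6 again, we obtain a faced map $h:S(E)\to B_{\mathcal D_{W'}}$.

Given a point $(p_0,\dots,p_r;t_0,\dots,t_r)$ of $B_{\mathcal D_{W'}}$, let $z_j$ be the center of the disk of $p_0*\dots*p_j$ at the identity coset. The formula $z=\sum t_jz_j$ is compatible with the face maps, and defines a $\Gamma$-map $z:B_{\mathcal D_{W'}}\to W'$.

If $\sigma_r\subseteq\sigma$, then $z$ is fixed by $L_\sigma$. All the $z_j$ lie in the open disk of $p_0$ at the identity coset, and hence so does $z$. This disk is disjoint from its translates by $K\setminus L_{\sigma_0}$, so $z$ is not fixed by any $K_c$ with $c\in C$. By Lemma 4.4, $\pi zh$ is a solution. ∎

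This completes the proof of Theorem 4.3.

## 5 Storing an Integer in a Representation

Let $q$ be a finite list of integral quadratic forms in variables $d_0,\dots,d_r$. Following [ČKM+14], form a complex $D_q$ from $\bigvee_{i=0}^rS^2$ as follows. For each form $\sum_{i\le j}a_{ij}d_id_j$ in the list, attach a $4$-cell along $\sum_{i\le j}a_{ij}[\iota_i,\iota_j]$. The Whitehead square has infinite order in $\pi_3S^2$. So there is a map $D_q\to S^2$ with degrees $(d_0,\dots,d_r)$ exactly when these integers are a common zero of $q$.

Let $T=T_1\times T_2$, where $T_1=T_2=C_3$, and let $\lambda$ be a non-trivial complex character of $C_3$. Let $\mu$ and $\nu$ be the complex characters of $T$ with
$$\mu|_{T_1}=\mu|_{T_2}=\nu|_{T_1}=\lambda,\qquad\nu|_{T_2}=1.$$
For $k\ge1$, set
$$n=2\cdot3^{k-1},\qquad E'=n\mu,\qquad E''=2k\mu,\qquad R'=(n+1)\nu .$$
Given pointed $T$-complexes $Z_2\subseteq Z_1\subseteq Z_0$, define a subspace of $S^{E'\oplus E''}\wedge Z_0$ by
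$$X_k=Z_0\ \cup\ (S^{E'}\wedge Z_1)\ \cup\ (S^{E'\oplus E''}\wedge Z_2).$$
The fixed sets of $T$ and of $T_1$ in $S^{R'+2}$ are the same sphere $S^2$.

**5.1 Theorem.** *There are finite pointed $T$-complexes $Z_2\subseteq Z_1\subseteq Z_0$, independent of $k$ and with $D_q\subseteq Z_0^T$, such that the following hold.*

1. *If a $T$-map $X_k\to S^{R'+2}$ has degrees $(d_i)$ on $D_q$ and $3\nmid d_0$, then $v_3(d_1)=k$.*
2. *If $3\nmid k$, there is an integer $d$ with $v_3(d)=k$ such that every map $D_q\to S^2$ with $(d_0,d_1)=(1,d)$ extends to a $T$-map $X_k\to S^{R'+2}$.*

*Proof.* Write $\Sigma=S(E'')$. For a pointed pair $(Z,Z')$, write $\langle Z,Z'\rangle=Z\cup(S^{E''}\wedge Z')$. This construction commutes with double mapping cylinders, and $X_k=Z_0\cup(S^{E'}\wedge\langle Z_1,Z_2\rangle)$.

The cofiber sequence $\Sigma_+\to S^0\to S^{E''}$ gives a natural equivalence
$$\langle\operatorname{Cone}B,B\rangle\simeq\Sigma_+\wedge S^1\wedge B.$$
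Under it, the collapse $(\operatorname{Cone}B,B)\to(S^1\wedge B,*)$ corresponds to the projection $\operatorname{pr}:\Sigma_+\to S^0$.

*The construction.* Put $B_j=(T/T_j)_+\wedge S^{\nu+1}$ for $j=1,2$. The orbit $T/T_2$ embeds in $\nu$. Let $t:B_1\to B_2$ be the projection to $S^{\nu+1}$ followed by the resulting Pontryagin–Thom collapse. Let $M$ and $M'$ be two copies of $S^1\wedge B_1=(T/T_1)_+\wedge S^{\nu+2}$. We form three double mapping cylinders.

- The pair $(Z_1',Z_2)$ is that of $(\operatorname{Cone}B_2,B_2)\xleftarrow{t}(\operatorname{Cone}B_1,B_1)\to(M,*)$.
- The complex $Z_1$ is that of $Z_1'\supseteq M\leftarrow T_+\wedge S^4\to M'$. The maps are adjoint to maps $S^4\to S^{\nu+2}$ of degree $1$ on the left and degree $3$ on the right.
- The complex $Z_0$ is that of $Z_1\supseteq M^{T_1}\vee M'^{\,T_1}\to D_q$. Each wedge summand is $(T/T_1)_+\wedge S^2$. The first is folded onto sphere number $1$ of $D_q$, and the second onto sphere number $0$.

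*Maps out of $X_k$.* Since $S^2$ is connected, we may work with pointed maps. A $T$-map $X_k\to S^{R'+2}$ restricts to a map $D_q\to S^2$ with degrees $(d_i)$, and to three further maps:
$$y:\Sigma_+\wedge S^{n\lambda+4}\to S^{2n+4},\qquad a,u:S^{(n+1)\lambda+2}\to S^{(n+1)\lambda+2}.$$
Here $y$ is a $T_2$-map coming from $B_2$, while $a$ and $u$ are $T_1$-maps coming from $M$ and $M'$. Conversely, such data extend over $X_k$ exactly when
$$a\circ\operatorname{pr}\simeq_{T_1}y\circ t,\qquad\deg a=3\deg u,\qquad\deg a^{T_1}=d_1,\qquad\deg u^{T_1}=d_0. \tag{5.2}$$

The maps $a$ and $u$ define elements of the Burnside ring $A(C_3)$, and all elements arise in this way. Write the underlying stable class of $y$ as $m+\theta\in\pi^0(\Sigma_+)=\mathbb Z\oplus\pi^s_{4k-1}$. As a $T_1$-set, $T/T_2$ is a free orbit, so $y\circ t$ represents the transfer of this class.

The first condition in (5.2) concerns maps from a free pointed $T_1$-complex of dimension $2n+4k+3$ to a sphere of dimension $2n+4$. Since $n\ge2k$, this is in the stable range. The condition is therefore equivalent to
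$$(a-m[C_3])|_\Sigma=\operatorname{tr}\theta\quad\text{in }\pi^0_{C_3}(\Sigma_+). \tag{5.3}$$
Restricting to a point of $\Sigma$ shows that (5.3) implies $\deg a=3m$.

*Proof of (1).* We have $m=\deg u\equiv\deg u^{T_1}=d_0\not\equiv0\pmod 3$. By Lemma A.2(1), the $e$-invariant of $\theta$ is non-zero at $3$. The element $a-m[C_3]$ has fixed degree $d_1$. So Lemma A.3(1) gives $v_3(d_1)=k$.

*Proof of (2).* Choose $y$ as in Lemma A.2(2), so that $m\equiv1\pmod3$. By Lemma A.3(2), there is $x\in A(C_3)$ with $x|_\Sigma=\operatorname{tr}\theta$. Its fixed degree $d$ satisfies $v_3(d)=k$, by the first parts of the same two lemmas. The elements $a=x+m[C_3]$ and $u=1+\frac{m-1}3[C_3]$ satisfy (5.2) with $(d_0,d_1)=(1,d)$. ∎

## 6 Undecidability of the Comparison Problem

Fix a recursively enumerable, non-computable set $\mathcal H$ of positive integers prime to $3$. Then
$$\Delta=\{d\in\mathbb Z\setminus\{0\} : v_3(d)\in\mathcal H\}$$
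is also recursively enumerable. Let $q$ be a list of quadratic forms such that
$$\text{for every }d\in\Delta,\ q\text{ has an integral zero }(1,d,d_2,\dots,d_r). \tag{6.1}$$
We will choose $q$ separately for each of the two theorems.

### A Linear Model

Replace the triple $Z_2\subseteq Z_1\subseteq Z_0$ of Theorem 5.1 by a $T$-homotopy equivalent triple of finite pointed simplicial $T$-complexes. This does not change the $T$-homotopy type of $X_k$.

By attaching a mapping cylinder and subdividing, we can represent sphere number $0$ of $D_q$ by a full subcomplex $\square$ of $Z_0$ that is fixed by $T$ and disjoint from $Z_1$. We take $\square$ to be an iterated barycentric subdivision of the boundary of $[-1,1]^3$. With two new vertices $i'$ and $i''$, form the simplicial complex
$$Y^+=Z_0\ \cup\ (\{i'\}*Z_1)\ \cup\ (\{i',i''\}*Z_2).$$

Let $\Lambda$ be a group of symmetries of the cube, and set $\Gamma=T\times\Lambda$. Let $Y$ be the $\Gamma$-complex obtained from $\Lambda\times Y^+$ by gluing the copies of $\square$ together along the action $\Lambda\times\square\to\square$. Let $I$ be its vertex set. None of this depends on $k$.

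Now let $E_i$ be $E'$ at each copy of $i'$, be $E''$ at each copy of $i''$, and be $\mathbb R$ at all other vertices. The group $\Gamma$ permutes the basis vectors of these lines. Let $R=R'\oplus\mathbb R^3$, where $T$ acts on the first summand and $\Lambda$ on the second. Write $S_Y=\{x\in S(E):\operatorname{supp}x\in Y\}$. We regard $\square$ as a subspace of $S_Y$, using non-negative coordinates.

**6.2 Lemma.**

1. *If $k\in\mathcal H$, there is a $\Gamma$-map $S_Y\to S(R)$ which is the radial projection $\square\to S(\mathbb R^3)$ on $\square$.*
2. *Any $\Gamma$-map $S_Y\to S(R)$ sends $\square$ to $S(\mathbb R^3)$. If its degree $d_0$ there is prime to $3$, then $q$ has an integral zero $(d_0,d_1,\dots,d_r)$ with $v_3(d_1)=k$.*

*Proof.* Let $X^+\subseteq S_Y$ consist of the points supported on $Y^+$ whose coordinates in the lines are non-negative. Then
$$X^+\cong Z_0\ \cup\ (S(E')*Z_1)\ \cup\ (S(E'\oplus E'')*Z_2).$$
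Collapsing the join of $S(E'\oplus E'')$ with the base point, which is a cone, gives a $T$-homotopy equivalence $X^+\to X_k$. Also $S(R)\cong S^{R'+2}$ as a $T$-space. So (2) follows from Theorem 5.1(1).

For (1), Theorem 5.1(2) and (6.1) give a $T$-map $X^+\to S(R)$ of degree one on $\square$. By homotopy extension, we may assume that it is the radial projection there. It then extends equivariantly over $\Lambda X^+$. Finally, taking absolute values of the coordinates in the lines is a $\Gamma$-retraction $S_Y\to\Lambda X^+$. ∎

### Operads, Isovariant Maps and Embeddings

*Proof of Theorem 1.1.* By [Mat93], $\Delta$ is the set of first coordinates of the integral solutions of a polynomial system in $d_1,\dots,d_r$. We make the system quadratic by adding variables, and homogenize it with $d_0$. The resulting list $q$ satisfies (6.1). Moreover, any integral zero with $d_0=\pm1$ has $\pm d_1\in\Delta$.

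Take $\Lambda=\{\pm1\}$ and $C=\{0,1,2,3\}$. Let $Y_0=Y$. For $j=1,2,3$, let $Y_j\subseteq\square$ be the union of the two facets $x_j=\pm1$. This is a pattern, and we let $G$ be its group.

For the coefficients take $E$ and $R$ as above. Let $R_{\{0\}}=R'$, let $R_{\{0,j\}}$ be the $j$-th coordinate line of $\mathbb R^3$, and let the other $R_J$ be zero. We claim that there is a solution exactly when $k\in\mathcal H$.

If $k\in\mathcal H$, then any equivariant extension $S(E)\to R$ of the map in Lemma 6.2(1) is a solution.

Conversely, let $f$ be a solution. It does not vanish on $S_Y$, so it gives a $\Gamma$-map $S_Y\to S(R)$. On $\square$ it is an odd map to $\mathbb R^3$ whose $j$-th coordinate does not vanish on $Y_j$. That coordinate therefore has constant and opposite signs on the facets $x_j=1$ and $x_j=-1$. After changing the signs of some coordinates, the straight line homotopy from $f|_\square$ to the inclusion $\square\subset\mathbb R^3$ avoids the origin. Hence $d_0=\pm1$. Lemma 6.2(2) gives $d_1$ with $\pm d_1\in\Delta$ and $v_3(d_1)=k$, so $k\in\mathcal H$.

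Let $V_k$ and $W_k$ be the $G$-representations that Section 4 associates to these coefficients. Their multiplicities can be computed from $k$ and the character table of $G$. By Theorem 4.3, each of the four questions has a positive answer for $(V_k,W_k)$ exactly when $k\in\mathcal H$. Since $\mathcal H$ is not computable, none of them is decidable. ∎

### Representation Spheres

*Proof of Theorem 1.2.* By hypothesis and [Mat93], $\Delta$ is the set of first coordinates of the *rational* solutions of a polynomial system. Replace each of the other unknowns by an expression $b/(1+w_1^2+\dots+w_4^2)$ in new unknowns, and clear denominators. Then make the system quadratic and homogeneous as before. By the four square theorem, the resulting list $q$ satisfies (6.1). In addition, any rational zero with $d_0\ne0$ has $d_1/d_0\in\Delta$.

Let $\Lambda\cong C_6$ be generated by $-1$ and the cyclic permutation of coordinates. A $\Lambda$-map $S^2\to S^2$ is odd, so it is a bijection on the two fixed points of $C_3$. Its degree is therefore $\pm1$ modulo $3$. By Lemma 6.2, there is a $\Gamma$-map $S_Y\to S(R)$ exactly when $k\in\mathcal H$.

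We now use the notation of Section 4 with $C=\emptyset$, with $\Sigma_2\le\Sigma_3$ in place of $A_4\le A_5$, and with $\rho$ the two dimensional irreducible representation of $\Sigma_3$. Thus $K=\Sigma_3^I$, the group $G=K\rtimes\Gamma$ is solvable, and $V=\bigoplus E_i\otimes\rho_{\{i\}}$. Let $U$ be obtained from $\bigoplus_{m<2|G|}V^{\otimes m}$ by deleting the isotypic components of the $\rho_J$ with $J\in Y$, including $J=\emptyset$. Set $W=R\oplus U$.

For $\sigma\in Y$ we have $V^{L_\sigma}=E_\sigma$ and, by (4.2), $W^{L_\sigma}=R$. So a $G$-map $S(V)\to S(W)$ restricts to a $\Gamma$-map $S_Y\to S(R)$.

Conversely, given such a $\Gamma$-map, extend it $K$-invariantly over $KS_Y$ and then to a $G$-map $F_0:V\to R$. Let $F_1:V\to U$ be the projection of $v\mapsto(v^{\otimes m})_m$. Suppose that $v\in S(V)$ and $F_1(v)=0$. Then every constituent of $\mathbb R[Kv]$ is some $\rho_J$ with $J\in Y$.

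In particular, no factor $\Sigma_3$ has a sign constituent there, so each factor contains a transposition fixing $v$. Hence $Kv$ contains a point $x\in E$. By (4.2), $\rho_{\operatorname{supp}x}$ is a constituent, so $x\in S_Y$ and $F_0(v)\ne0$. Thus $(F_0,F_1)$ does not vanish on $S(V)$, and it gives a $G$-map $S(V)\to S(W)$.

So such a map exists exactly when $k\in\mathcal H$. The group does not depend on $k$, and $V$ and $W$ are computable from $k$. ∎

**6.3 Remark.** Both representations have to vary in these theorems. For fixed $V$, the multiplicity vectors of the $W$ with a positive answer form an upward closed set. By Dickson's lemma this set has finitely many minimal elements, so it is computable. The same argument applies to the negative answers for fixed $W$.

**6.4 Remark.** Our groups are very large. We do not know whether Theorem 1.1 holds for a solvable group; the analogue of Lemma 4.5 fails for $\Sigma_3$. We also make no claim about deciding whether $\mathcal D_V$ and $\mathcal D_W$ are equivalent.

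## A Lens Space Lemmas

Both lemmas here are forms of classical results. The first is a case of the calculation of the $J$-groups of lens spaces [KMT66]. The second expresses the root invariant of $3^k$ [MR93] in the equivariant terms of [Lan69, Iri89, BG95]. We include proofs because we need the same stable class to occur in both.

Let $n=2\cdot3^{k-1}$, $\Sigma=S(2k\lambda)$ and $\mathsf L=\Sigma/C_3$. Let $\mathsf L'$ be the $4k$-skeleton of $BC_3$, which is obtained by attaching a cell along $\Sigma\to\mathsf L$. We write $\pi^0(\Sigma_+)=\mathbb Z\oplus\pi^s_{4k-1}$. The transfer
$$\operatorname{tr}:\pi^0(\Sigma_+)\to\pi^0_{C_3}(\Sigma_+)=\pi^0(\mathsf L_+)$$
sends $1$ to $[C_3]|_\Sigma$. It sends $\theta\in\pi^s_{4k-1}$ to the class $\theta$ on the top cell of $\mathsf L$.

Call $\theta$ *detected* if its complex $e$-invariant [Ada66] has non-zero $3$-primary part. Write $\mathcal J\subseteq\pi^s_{4k-1}$ for the $3$-primary part of the image of the complex $J$-homomorphism.

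We have $K(\mathsf L)=R(C_3)/(1-\lambda)^{2k}$ and $K(\mathsf L')=R(C_3)/(1-\lambda)^{2k+1}$ [Ati67]. Let $g$ generate $C_3$, and set $\zeta=\lambda(g)$ and $N=1+\lambda+\lambda^2$. Evaluation at $g$ identifies the ideal $(1-\lambda)^j$ with $(1-\zeta)^j\subseteq\mathbb Z[\zeta]$ for $j\geq1$, and sends $N-3$ to $-3$. Since $(1-\zeta)^2=-3\zeta$, we find that
$$\kappa=3^{k-1}(N-3)\ \text{ is zero in }K(\mathsf L)\text{ and non-zero in }K(\mathsf L')_{(3)}. \tag{A.1}$$

**A.2 Lemma.** *For a $C_3$-map $y:\Sigma_+\wedge S^{n\lambda+4}\to S^{2n+4}$, let $m+\theta$ be its underlying stable class.*

1. *If $3\nmid m$, then $\theta$ is detected.*
2. *There is such a map with $m\equiv1\pmod3$ and $\theta\in\mathcal J$.*

*Proof.* Such a map is a map to $S^{2n+4}$ from the Thom space of $n\lambda\oplus\mathbb C^2$ over $\mathsf L$. This is in the stable range, because $n\ge2k$.

(1) Let $Q=S^{2n+4}\cup_\theta e^{2n+4+4k}$. In $Q$ the underlying map of $y$ becomes $m$ times the projection, which extends over the disk bounded by $\Sigma$. So $y$ extends to a map from the Thom space over $\mathsf L'$ to $Q$.

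Suppose that $\theta$ is not detected. Then there is $\xi\in\tilde K(Q)_{(3)}$ that restricts to the generator on the bottom cell and satisfies $\psi^4\xi=4^{n+2}\xi$. It pulls back to $b$ times the Thom class, where $b\in K(\mathsf L')_{(3)}$ has rank $m$ and is therefore a unit.

The operation $\psi^4$ fixes $b$. It multiplies the Thom class by $4^2(1+\lambda+\lambda^2+\lambda^3)^n=4^2(1+N)^n$. Hence $(1+N)^n=4^n$ in $K(\mathsf L')_{(3)}$. As $N^2=3N$, this says that $\frac{4^n-1}3(N-3)=0$. But $v_3(4^n-1)=k$, which contradicts (A.1).

(2) As a real representation, $n\lambda$ is $3^{k-1}(\lambda\oplus\lambda^2)$. The associated complex bundle over $\mathsf L$ is stably trivial by (A.1), and so it is trivial because $n\ge2k$. A trivialization is an equivariant map $\Sigma\to U(n)$. It gives a map $y$ with $m=1$ and with $\theta$ in the image of the complex $J$-homomorphism. Now multiply $y$ by the square of the prime-to-$3$ part of $|\pi^s_{4k-1}|$. ∎

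**A.3 Lemma.** *Let $\theta\in\pi^s_{4k-1}$.*

1. *Suppose that $x\in A(C_3)$ has fixed degree $d$ and that $x|_\Sigma=\operatorname{tr}\theta$. Then $\theta$ is detected if and only if $v_3(d)=k$.*
2. *If $3\nmid k$ and $\theta\in\mathcal J$, then such an $x$ exists.*

*Proof.* (1) The class $\operatorname{tr}\theta$ is the composite $\Sigma_+\to C_{3+}\wedge S^{4k-1}\to S^0$. The first map collapses onto an orbit of small disks, and the second is adjoint to $\theta$. Let $Q$ be the cofiber of the second map. The hypothesis gives a stable $C_3$-map of cofibers $h:S^{2k\lambda}\to Q$. It extends $x$ on $S^0$, and it has the same degree $\pm1$ on each of the three top cells.

Since $\tilde K(S^{4k-1})=0$, there is $\xi\in\tilde K_{C_3}(Q)$ restricting to $1$ on $S^0$. Write $h^*\xi$ as $\chi$ times the Bott class, with $\chi\in R(C_3)$. Restricting to $S^0$ and evaluating at $g$ gives $\chi(g)(-3\zeta)^k=d$. Hence $3^k$ divides $d$. As $\chi(1)\equiv\chi(g)$ modulo $1-\zeta$, we get $\chi(1)\equiv\pm d/3^k\pmod3$.

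The Chern character of the underlying class of $\xi$ is $C_3$-invariant. It therefore has the same coefficient $\varepsilon\in\mathbb Q$ on the three top cells, and $\varepsilon$ represents the $e$-invariant of $\theta$. Pulling back along $h$ gives $\chi(1)=\pm3\varepsilon$. So $\theta$ is detected exactly when $3\nmid\chi(1)$, that is, when $v_3(d)=k$.

(2) Complete $BU$, $U$ and $SG=Q_1S^0$ at $3$, and let $F$ be the fiber of $\psi^2-1:BU\to BU$. The Adams conjecture [Sul74] says that the composite of $\psi^2-1$ with $BU\to BSG$ is null. This gives a map $\alpha:F\to SG$ such that $U\to F\to SG$ is the $J$-map, up to sign. Since $3\nmid k$, we have $\pi_{4k-1}F=\mathbb Z_3/(4^k-1)=\mathbb Z/3$, and $\alpha$ maps this group onto $\mathcal J$. Also $\pi_{4k}F=0$.

The class $\kappa\in\tilde K(BC_3)$ is fixed by $\psi^2$, so it lifts to a map $\phi:BC_3\to F$. By (A.1), $\phi|_{\mathsf L}$ lifts to $U$. The only odd cohomology of $\mathsf L$ with $\mathbb Z_3$ coefficients is in the top degree. So $\phi|_{\mathsf L}$ is given by a class $\gamma\in\pi_{4k-1}F$ on the top cell.

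If $\gamma$ were zero, then $\phi|_{\mathsf L'}$ would come from $\pi_{4k}F=0$, contradicting (A.1). So $\theta_0=\alpha\gamma$ generates $\mathcal J$. After translating from $Q_1S^0$ to $Q_0S^0$, the map $\alpha\phi$ is a class in $\tilde\pi^0(BC_3)$ that restricts to $\operatorname{tr}\theta_0$.

By the Segal conjecture [Car84], due in this case to Gunawardena, $\tilde\pi^0(BC_3)$ is a copy of $\mathbb Z_3$ generated by $3-[C_3]$. The group $\tilde\pi^0(\mathsf L)$ is finite. Hence $\operatorname{tr}\theta_0$ is the restriction of an integer multiple of $3-[C_3]$. Taking multiples gives the result for all of $\mathcal J$. ∎
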